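# On the Absence of Thermally Stable Black Holes with Gauss-Bonnet Hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether scalar hair induced by the Gauss-Bonnet term can bring a static, spherically symmetric, asymptotically flat black hole into stable equilibrium with a heat bath. We show that it cannot, for any coupling function and with no expansion in the coupling. First, every such black hole has positive mass and obeys $8\pi MT\ge1$, with equality only for Schwarzschild, so that no cold remnant exists. Second, every ghost-free black hole has a negative mode of the off-shell free energy, which we construct. Third, a black hole with positive heat capacity, that is, with positive winding number, is dynamically unstable. Dynamically stable branches obey the sharp inequality $dT/dM\le-T/M$.

## I. Introduction

A Schwarzschild black hole heats up as it radiates [1], and for this reason it cannot remain in equilibrium with an infinite heat bath [2]. Higher-curvature interactions become important when the horizon is small, and it has long been asked whether they reverse this behaviour and leave a stable remnant. The standard setting for the question is a scalar field coupled to the Gauss-Bonnet (GB) invariant. Linear and exponential couplings give black holes with secondary hair [3,4], while other couplings give scalarized black holes [5]. These solutions are not known in closed form.

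Wei, Liu and Mann [6] described black holes as defects in a thermodynamic parameter space, with winding number $+1$ on locally stable branches. Chatzifotis, Dorlis, Mavromatos and Papantonopoulos [7] applied this idea to secondary hair. Starting from an assumed series form of the metric, they argued that if the back reaction creates an inner horizon, then a branch of winding number $+1$ appears and ends on an extremal remnant. Whether this happens in scalar-GB gravity was left open. They suggested that the non-zero temperature found numerically at the minimum mass of the dilatonic black hole [8] could be an artefact of the near-horizon expansion.

The other evidence known to us is perturbative or numerical, and concerns particular couplings [9–12]. Herdeiro et al. [11] recently found scalarized black holes with positive heat capacity, and assigned to them a well-defined canonical ensemble. Zhang et al. [12] resolved further windows of positive heat capacity, and observed $8\pi MT>1$ for quartic and exponential couplings. Hence the absence of an extremal limit would not by itself exclude thermal stability.

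In this work we settle the question for an arbitrary smooth coupling function. For the static black holes defined in section II, we prove the following.

* **(A)** The mass is positive and $8\pi MT\ge1$. Equality holds only for the Schwarzschild solution.
* **(B)** If the odd-parity gravitational perturbations are not ghosts, the black hole is not a local minimum of the off-shell free energy $\mathcal F$. There is a deformation along which $\partial^2\mathcal F/\partial S^2\le-T^2/M$.
* **(C)** If, in addition, $d(MT)/dM>0$ along a branch through the black hole, then there are arbitrarily close initial data with the same entropy and lower mass. If the radial perturbations are free of ghost and Laplacian instabilities, some of them grow exponentially. This covers every black hole with winding number $+1$.

Several of our tools have precedents. The monotone function behind (A) generalizes the quantity $|\nabla N|/(1-N^2)^2$ of the vacuum uniqueness proofs [13]. The free energy of constrained configurations goes back to York and Whiting [14]. The link between stability and the second variation of the mass is due to Sudarsky, Hollands and Wald [15]. Negative modes have been related to the heat capacity in [16], and turning points of dilatonic black holes were used in [9].

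In section II we set up the field equations and the free energy. In section III we prove (A) and apply it to remnants and inner horizons. In section IV we prove (B) and (C). Section V contains our conclusions.

## II. Hairy Black Holes in a Thermal Bath

### A. Field equations

In units $G=c=\hbar=1$ we consider

$$
I=\frac1{8\pi}\int d^4x\sqrt{-g}\left[\frac R2-\frac12(\partial\phi)^2+f(\phi)\,\mathcal R_{GB}\right],\tag{2.1}
$$

with $f$ any smooth function. We take $ds^2=-N^2dt^2+n^2d\rho^2+r^2d\Omega^2$, where all fields depend on $\rho$. A prime denotes $d/d\rho$, so that $f'=f_\phi\phi'$. With $u=r'/n$ one has $Nnr^2\mathcal R_{GB}=8[N'(u^2-1)/n]'$. Up to boundary terms, $I=\frac12\int dt\,d\rho\,L$, where

$$
L=N'q+N\left[n(1+u^2)-\frac{r^2\phi'^2}{2n}\right],\qquad q=2ru+\frac{8f'}{n}(1-u^2).\tag{2.2}
$$

Variation of $N$ gives the Hamiltonian constraint

$$
q'=n(1+u^2)-\frac{r^2\phi'^2}{2n}.\tag{2.3}
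$$

By a *black hole* we mean a smooth solution, written in the gauge $n=1$, with the following properties.

1. There is a regular horizon at $\rho=0$. There $N$ is odd, $r$ and $\phi$ are even, $r(0)=r_h>0$ and $N'(0)=\kappa=2\pi T>0$.
2. For $\rho>0$ we have $N>0$ and $r'>0$, so that Schwarzschild coordinates cover the exterior.
3. At infinity $N$, $u$ and $\phi$ are smooth in $1/r$, with $N\to1$, $\phi\to\phi_\infty$ and $u=1-M/r+\dots$. No sign is assumed for $M$.

On such a solution we define

$$
k=1-u^2,\qquad E=\tfrac12r^2\phi'^2,\qquad H=\frac{rN'}N,\qquad \xi=\frac{8f'}r,\qquad \omega=1-u\xi,\qquad \mathcal G=1-\xi H,
$$

$$
a=-\tfrac12\xi k,\qquad v=\frac q{2r}=u-a,\qquad y=H\omega+a,\qquad D=k\omega,\qquad \Sigma=D+E.\tag{2.4}
$$

The momentum conjugate to $r$ is $p_r=\partial L/\partial r'=2N(v+y)$. The variations of $N$, $n$ and $r$ give

$$
2rv'=D-E,\tag{2.5}
$$

$$
k+E=2H(u\omega-a),\tag{2.6}
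$$

$$
ry'=-H^2\omega-\tfrac12\Sigma.\tag{2.7}
$$

The variables $v$ and $y$ absorb all second derivatives of $f$. The definitions imply $D=k+2ua=1-v^2+a^2$, and so (2.6) can be written in three further ways:

$$
\Sigma=2uy-2aH,\qquad 2uH\omega=E+k\mathcal G,\tag{2.8}
$$

$$
E=2vy-(1-v^2)+a^2+uHk\xi^2.\tag{2.9}
$$

From (2.7) and the first of (2.8) we also get

$$
(rNy)'=2NHa.\tag{2.10}
$$

At the horizon $u,\xi,v=O(\rho)$ and $rNy\to\kappa r_h^2$. At infinity $\xi=O(r^{-3})$, $rk\to2M$ and $r(1-v^2)\to2M$, and (2.6) gives $ry\to M$.

The odd-parity perturbations are not ghosts when $\mathcal G>0$. Their angular stability then requires $\omega>0$ (Eqs. (3.4) and (3.8) of [17], where $\omega$ is called $\mathcal H$).

The assumptions $r'>0$ and $\kappa>0$ lose nothing of physical interest. If $u$ vanished outside the horizon, (2.8) would give $E+\mathcal G=0$, so $r'>0$ is automatic for a ghost-free solution. At any regular horizon $u$, $\xi$ and $E$ vanish, while $Hu$ and $H\xi$ tend to finite multiples of $\kappa$. For $\kappa=0$, Eq. (2.6) would therefore read $1=0$.

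### B. The off-shell free energy

By a *configuration* we mean a triple $(r,n,\phi)$ that obeys (2.3), is smooth and even at $\rho=0$, and is asymptotically flat with the given $\phi_\infty$. It is a set of time-symmetric initial data, and need not be static. Its mass, its Wald entropy [18] and its free energy in a bath of temperature $1/\tau$ are

$$
M=\lim_{\rho\to\infty}\tfrac12r(1-u^2),\qquad S=\pi(r^2+8f)\big|_{\rho=0},\qquad \mathcal F=M-\frac S\tau.\tag{2.11}
$$

A stable equilibrium must be a local minimum of $\mathcal F$ at $\tau=1/T$.

The winding number $w$ of [6,7] is the sign of the second derivative of $\mathcal F$ along a branch of static solutions. By the first law $dM=TdS$, it equals the sign of the heat capacity $\mathcal C=dM/dT$. It thus tests a single direction in the space of configurations.

## III. Back Reaction and a Lower Bound on the Temperature

### A. Positivity of the mass

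We first show that every black hole satisfies

$$
0<u<1,\qquad H>0,\qquad u\omega-a>0,\qquad y>0,\qquad v<1,\qquad\omega>0\tag{3.1}
$$

for all $\rho>0$, and that $M>0$. No stability condition is used in this section, except in the remark on inner horizons.

Let $(0,\rho_*)$ be the maximal interval on which $k>0$. By (2.6), neither $H$ nor $u\omega-a$ vanishes there. Both are positive, because $H>0$ near the horizon.

On this interval $a\ge0$ implies $\xi\le0$, hence $\omega\ge1$ and $y>0$. Thus $y\le0$ forces $a<0$, and (2.10) shows that $rNy$ strictly decreases wherever it is non-positive. If it ever reached zero, it would have a strictly negative limit at $\rho_*$. This is impossible in both cases:

* If $\rho_*$ is finite, then $u=1$ and $a=D=0$ there, and (2.8) gives $2y=E\ge0$.
* If $\rho_*=\infty$, the limit is $M=\lim rk/2\ge0$.

Hence $y>0$ on $(0,\rho_*)$.

Next, (2.5) and (2.9) give

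$$
rv'=1-v^2-vy-\tfrac12uHk\xi^2.\tag{3.2}
$$

So $(\operatorname{artanh}v)'\le1/r$ wherever $0\le v<1$, and $v$ cannot reach $1$ at a finite $\rho\le\rho_*$. At a finite $\rho_*$ we would have $v=u=1$. Therefore $\rho_*=\infty$.

If $a\le0$, then $y>0$ gives $\omega>0$, while $a>0$ gives $\omega>1$. This proves (3.1), and with it $D>0$ and $\Sigma>0$.

Finally, (2.6) gives $|a|\le|\xi|H(u\omega-a)=O(r^{-3})H$ at large $r$, so that $y/H\to1$. By (2.10), $(\ln rNy)'=2Ha/(ry)=O(r^{-4})$, which is integrable. Thus $M=\lim rNy>0$.

### B. A monotone function

Let $v_+=\max(v,0)$ and consider the $C^1$ function

$$
P=\frac{Ny}{r\,(1-v_+^2)^2}.\tag{3.3}
$$

It equals $\kappa$ at the horizon and tends to $1/(4M)$ at infinity. From (2.5), (2.8) and (2.10),

$$
r(\ln P)'=-\frac\Sigma y+\frac{2v_+(D-E)}{1-v_+^2}.\tag{3.4}
$$

We claim that the right-hand side is at most $-E/y$. For $v\le0$ this follows from $D>0$.

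For $v>0$, put $c=1-v^2>0$ and $E_0=2vy-c$. Then

$$
cy\,r(\ln P)'=DE_0-E(2c+E_0).\tag{3.5}
$$

If $E_0\le0$, this is at most $-cE$, since $2c+E_0=c+2vy>c$.

If $E_0>0$, then (2.9) and (3.1) give $E\ge E_0+a^2$. Using $D=c+a^2$, the right-hand side of (3.5) equals

$$
c(E_0-2E)+E_0(a^2-E)\le-cE.
$$

This proves the claim. Integrating from the horizon to infinity, we obtain

$$
\boxed{\;8\pi MT\ \ge\ \exp\int_0^\infty\frac{r\,\phi'^2}{2y}\,d\rho\ \ge\ 1.\;}\tag{3.6}
$$

If $8\pi MT=1$, then $\phi$ is constant. The GB term drops out of the metric equations, and the solution is Schwarzschild. This completes the proof of (A).

As a check, take $f=\alpha\phi$. To first order in $\alpha$ one has $d\phi/dr=-4\alpha(1+x+x^2)/(r_hr^2)$, with $x=r_h/r$. The integral in (3.6) is then $73\alpha^2/(60M^4)$. This is the leading correction to $8\pi MT$ in the small-coupling expansion [19], so the first inequality is saturated at that order.

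### C. Remnants, inner horizons and entropy

The bound says that $\tau\le8\pi M$ on every branch. The asymptote $\tau\to\infty$ at finite mass, on which the mechanism of [7] rests, therefore never occurs. A black hole that evaporates through static states from a mass $M_0$ always has $T\ge1/(8\pi M_0)$. In particular, the dilatonic branch cannot approach its minimum mass at zero temperature. The non-zero value found in [8,10] is not an artefact.

Inner horizons are constrained by the same equations. In the interior we set $\rho=i\zeta$, with $\zeta$ the proper time, and let a dot denote $d/d\zeta$. Then (2.5) becomes

$$
2r\frac d{d\zeta}\left[\dot r+\frac{4\dot f}r(1+\dot r^2)\right]=-(1+\dot r^2)\,\omega-\tfrac12r^2\dot\phi^2,\qquad\omega=1+\frac{8\dot f\dot r}r.\tag{3.7}
$$

The bracket vanishes at every regular horizon, and it strictly decreases while $\omega>0$. An inner horizon can thus lie only behind a region where the stability condition $\omega>0$ fails. A different criterion, for charged hair, was given in [20].

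Lastly, along any hairy branch the first law gives

$$
\frac d{dM}\left(S-4\pi M^2\right)=\frac1T-8\pi M<0.\tag{3.8}
$$

Let us normalize $f(\phi_\infty)=0$. A branch bifurcating from Schwarzschild then has the larger entropy as long as it runs towards lower mass, and the smaller entropy as long as it runs towards higher mass. This explains the pattern found numerically in [11].

## IV. Back Reaction and Thermodynamical Instability

### A. A negative mode of the free energy

We deform a black hole through configurations that have the same functions $\phi(\rho)$ and $v(\rho)=q/2r$. Quantities without a tilde refer to the black hole. We write

$$
\tilde r=r\sqrt b,\qquad\tilde n=\mu\sqrt b,\qquad\tilde u=\tilde r'/\tilde n,\qquad\lambda=1/b.
$$

The condition $\tilde q=2\tilde rv$ and the constraint (2.3) become two algebraic equations,

$$
2\mu(\tilde u-v)+\lambda\xi(1-\tilde u^2)=0,\qquad\mu\left[1-v^2+(\tilde u-v)^2\right]-\frac E\mu=D-E.\tag{4.1}
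$$

At $\lambda=1$ they are solved by $(\tilde u,\mu)=(u,1)$. Their Jacobian with respect to $(\tilde u,\mu)$ is $2J$, where by (2.8) and (3.1)

$$
J=\omega\Sigma-2a^2=2y(u\omega-a)>0.\tag{4.2}
$$

Hence they determine $\tilde u$ and $\mu$ as smooth functions of $\rho$ and of $\lambda$ near $1$. This holds uniformly at both ends:

* At the horizon $J\to1$. By uniqueness, $\tilde u$ is odd and $\mu$ is even in $\rho$.
* At infinity we set $\tilde u=v+(1-v^2)\eta$ and divide both equations by $1-v^2$. Since $M>0$, the coefficients are smooth in $1/r$. At $1/r=0$ the equations reduce to $\eta=0$ and $\mu=1$, with non-zero Jacobian. It follows that $\tilde u-u$ and $\mu-1$ are $O(r^{-4})$.

Put $\Psi(\lambda,\rho)=\mu\tilde u$. The remaining relation $\tilde r'=\tilde n\tilde u$ is the ordinary differential equation

$$
rb'=2b\left[\Psi(1/b,\rho)-u\right],\qquad b(0)=1+\epsilon.\tag{4.3}
$$

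For small $\epsilon$ its solution exists for all $\rho$, is even, and has a finite limit at infinity. We have thus constructed an exact family of configurations, with

$$
\tilde M^2=M^2\,b(\infty),\qquad\tilde S=S+\pi r_h^2\,\epsilon.\tag{4.4}
$$

We now show that $\Psi$ is concave in $\lambda$ at $\lambda=1$. Let $u_j$, $\mu_j$ and $\Psi_j$ be the $j$-th $\lambda$-derivatives there. Differentiating (4.1) once gives

$$
\omega u_1+a\mu_1=a,\qquad2au_1+\Sigma\mu_1=0.\tag{4.5}
$$

Differentiating twice gives

$$
\begin{aligned}
\omega u_2+a\mu_2&=\xi u_1^2+2\xi uu_1-2\mu_1u_1,\\
2au_2+\Sigma\mu_2&=-2u_1^2-4a\mu_1u_1+2E\mu_1^2.
\end{aligned}\tag{4.6}
$$

In each pair we add $H$ times the first equation to one half of the second. By (2.8) the left-hand side becomes $y(u_j+u\mu_j)$. Now $\Psi_1=u_1+u\mu_1$, $\Psi_2=u_2+u\mu_2+2\mu_1u_1$ and $y-a-H=-u\xi H$. Therefore

$$
y\Psi_1=aH,\qquad y\Psi_2=-\mathcal Gu_1^2+E\mu_1^2+2uH\xi\,u_1(1-\mu_1).\tag{4.7}
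$$

From (4.5) we have $\xi(1-\mu_1)=-2\omega u_1/k$ and $\mu_1=-2au_1/\Sigma$. With the second of (2.8), this yields

$$
y\Psi_2=-u_1^2\left[3\mathcal G+\frac{2E}{k\Sigma^2}\left(\Sigma^2-2ka^2\right)\right].\tag{4.8}
$$

The last factor is positive, because $\Sigma^2-2ka^2\ge\Sigma D-2ka^2=kJ>0$. Hence $\Psi_2\le0$ whenever $\mathcal G\ge0$.

Let $b_1$ and $b_2$ be the first two $\epsilon$-derivatives of $b$ at $\epsilon=0$. From (4.3),

$$
rb_1'=-2\Psi_1b_1,\qquad rb_2'=-2\Psi_1b_2+2\Psi_2b_1^2,\qquad b_1(0)=1,\qquad b_2(0)=0.
$$

By (2.10) and (4.7), the solution is $b_1=\kappa r_h^2/(rNy)$ and $(b_2/b_1)'=2\Psi_2b_1/r$. Inserting this in (4.4), we find at $\epsilon=0$

$$
\frac{d\tilde M}{d\tilde S}=T,\qquad\frac{d^2(\tilde M^2)}{d\tilde S^2}=8MT^2\int_0^\infty\frac{\Psi_2}{r^2Ny}\,d\rho.\tag{4.9}
$$

So if $\mathcal G\ge0$ in the exterior, the free energy at $\tau=1/T$ is stationary along the family, and

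$$
\boxed{\;\frac{d^2\mathcal F}{d\tilde S^2}=\frac{d^2\tilde M}{d\tilde S^2}\le-\frac{T^2}M<0.\;}\tag{4.10}
$$

This proves (B). The Schwarzschild black hole saturates the first inequality.

### B. Branches of positive winding number

Consider a branch of black holes with fixed $\phi_\infty$, depending smoothly on its parameter up to the horizon and up to $1/r=0$. Suppose that one member has $\mathcal G\ge0$, and that there the mass is not stationary and

$$
\frac{d(MT)}{dM}>0.\tag{4.11}
$$

This is always the case when $w=+1$.

By the first law, we may label the branch by the entropy difference $s$ from this member. We apply the deformation of section IV A to every nearby member, and call $\sigma$ the entropy that it adds. The result is a smooth two-parameter family of configurations, with mass $\mathcal M(s,\sigma)$. The first law and (4.9) give

$$
\partial_s\mathcal M(s,0)=\partial_\sigma\mathcal M(s,0)=T(s).
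$$

Along the curve $\sigma=-s$ the entropy is constant. The mass $m(s)=\mathcal M(s,-s)$ is stationary at $s=0$, and by (4.10)

$$
\frac{d^2m}{ds^2}=\frac{dT}{ds}-2\frac{dT}{ds}+\partial_\sigma^2\mathcal M\le-\frac{dT}{ds}-\frac{T^2}M=-\frac TM\frac{d(MT)}{dM}<0.\tag{4.12}
$$

These configurations have the same entropy as the black hole and strictly lower mass. This is the first part of (C).

### C. Growing perturbations

It remains to turn (4.12) into a dynamical instability. We use the following result of Minamitsuji, Mukohyama and Tsujikawa (section IV of [17]).

In the gauge $\delta r=0$, the linearized constraint for radial perturbations has a first integral. Setting it to zero eliminates the metric perturbations from the quadratic action, and leaves the Lagrangian

$$
K_0(\partial_t\delta\phi)^2-\left[G_0(\partial_r\delta\phi)^2+M_0\,\delta\phi^2-S_0\,\delta\phi\,\partial_r\delta\phi\right].\tag{4.13}
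$$

The coefficients depend only on the background. Ghost and radial Laplacian instabilities are absent when $K_0>0$ and $G_0>0$, which we now assume. We shall find a compactly supported $\delta\phi$ for which the potential energy, the integral of the bracket, is negative.

**The second variation.** Let $\delta$ and $\delta^2$ denote $s$-derivatives at $s=0$ along the curve $\sigma=-s$, and put $Z=(\delta r,\delta n,\delta\phi)$. By (2.5), $v'>0$ near the horizon and near infinity. We may therefore relabel the radial coordinate so that, near both ends, $v(\rho)$ is independent of $s$. Near infinity we then have $r=2m(s)/(1-v^2)+O(1)$.

We keep $N$ equal to the lapse of the black hole. The constraint says that $L=(Nq)'$ for every configuration. Varying this identity once, and using the background equations, shows that

$$
\theta=p_r\,\delta r+p_\phi\,\delta\phi-N\delta q,\qquad p_\phi=8f_\phi N'k-Nr^2\phi',\tag{4.14}
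$$

is independent of $\rho$. Conversely, $\theta'=0$ is the linearized constraint. The values of $\theta$ at the two ends are $2T\delta S$ and $2\delta M$. For a general family this is the first law, and in our case it gives $\theta=0$.

Varying twice gives

$$
L_2(Z)=\left(N\delta^2q-p_r\,\delta^2r-p_\phi\,\delta^2\phi\right)',
$$

where $L_2$ is the Hessian of $L$ at fixed $N$. At infinity the bracket tends to $-2\lim Ny\,\delta^2r=-2\delta^2m$. At the horizon it equals $B(0)-2T\delta^2S$, where

$$
B=N'\left(2\,\delta r^2+8f_{\phi\phi}\,\delta\phi^2\right).
$$

Since $\delta^2S=0$, we obtain

$$
\mathcal Q(Z)\equiv-\int_0^\infty L_2(Z)\,d\rho-B(0)=2\,\delta^2m<0.\tag{4.15}
$$

**Cutting off the ends.** Near either end, the conditions $\theta=0$ and $\delta q=2v\,\delta r$ read

$$
\delta r=-\frac{p_\phi}{2Ny}\,\delta\phi,\qquad2r(u\omega-a)\,\delta n=2a\,\delta r+2r\omega\,\delta r'+8k(f_\phi\delta\phi)'.\tag{4.16}
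$$

By (3.1), these equations determine $\delta r$ and $\delta n$ for an arbitrary $\delta\phi$. We can thus multiply $\delta\phi$ by a cutoff $\chi$ near the ends and still solve the linearized constraint. We must check that $\mathcal Q$ changes arbitrarily little.

At infinity we take $\chi=\chi(r/R)$. Uniformly in $R$,

$$
\delta\phi=O(r^{-1}),\qquad\delta\phi'=O(r^{-2}),\qquad\delta r=O(1),\qquad\delta r',\ \delta n=O(r^{-1}).
$$

Then (2.2) gives $L_2=O(r^{-2})$, and $\mathcal Q$ changes by $O(1/R)$.

Near the horizon, put $|Z|=|\delta\phi|+|\delta\phi'|$. The coefficient $-p_\phi/(2Ny)$ is smooth and even, and equals $-4f_\phi/r_h$ at $\rho=0$. Consequently

$$
W\equiv2r\,\delta r'+8(f_\phi\delta\phi)'=O(\rho)|Z|.
$$

The right-hand side of the second equation in (4.16) is $W+O(\rho)|Z|$. By (2.6), $2r(u\omega-a)=\rho+O(\rho^3)$. Hence $\delta r$, $\delta r'$ and $\delta n$ are all $O(|Z|)$.

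Because $r'$ and $f'$ are $O(\rho)$, the Hessian of $q$ is

$$
\left(2\,\delta r^2+8f_{\phi\phi}\,\delta\phi^2\right)'-2W\delta n+O(\rho)|Z|^2.
$$

Since $N$ and $N''$ are also $O(\rho)$, we conclude that

$$
L_2=B'+O(\rho)|Z|^2.\tag{4.17}
$$

The total derivative cancels $B(0)$ in (4.15). We choose $\chi=0$ for $\rho<\rho_0^2$ and $\chi=1$ for $\rho>\rho_0$, with $|\chi'|\le\text{const}/(\rho\,|\ln\rho_0|)$. Then $\mathcal Q$ changes by $O(1/|\ln\rho_0|)$.

For large $R$ and small $\rho_0$ we have therefore found a smooth solution of the linearized constraint, compactly supported in the exterior, with $-\int L_2\,d\rho<0$.

**Exponential growth.** In the full Hessian of the static action, $\delta N$ only multiplies the linearized constraint. So $\int L_2\,d\rho$ equals the full Hessian, which is gauge invariant. Since $r'>0$, a compactly supported gauge transformation sets $\delta r=0$. The first integral vanishes, because it is constant and is zero outside the support. In this gauge, $-\int L_2\,d\rho$ is a positive multiple of the potential energy of (4.13), which is thus negative.

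The equation of motion of (4.13) has the form $\partial_t^2\delta\phi=-\mathcal A\,\delta\phi$, with $\mathcal A$ a real Sturm-Liouville operator on $L^2(K_0\,dr)$. Our test function $\psi$ has $\langle\psi,\mathcal A\psi\rangle<0$. For any self-adjoint realization of $\mathcal A$, the spectral measure of $\psi$ must then have weight on the negative axis. Hence the solution $\cos(\sqrt{\mathcal A}\,t)\,\psi$ grows exponentially in norm. This completes the proof of (C).

Equivalently, wherever the mass is a good parameter, a dynamically stable branch obeys

$$
\boxed{\;\frac{dT}{dM}\le-\frac TM,\qquad\text{that is,}\qquad-\frac MT\le\mathcal C<0.\;}\tag{4.18}
$$

The Schwarzschild branch has $\mathcal C=-M/T$, so the bound is sharp. In particular, each positive-heat-capacity black hole of the theory (2.1) found in [11,12] either violates a ghost or Laplacian stability condition, or has a growing radial perturbation.

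## V. Conclusions and Outlook

We have decided the thermal stability problem posed in [7] for static, spherically symmetric black holes of scalar-GB gravity, with any coupling function. The hair always raises the temperature at fixed mass, so it cannot drive the black hole to extremality. No ghost-free solution is a local minimum of the free energy. Branches of winding number $+1$ do occur, but they are dynamically unstable: the negative mode that the heat capacity misses reappears at fixed entropy.

The derivations of (3.6), (4.10) and (4.12) involve the scalar sector only through $f'$ and a non-negative kinetic term $E$. They hold unchanged for any number of massless scalars with a positive target-space metric. An axion with a Chern-Simons coupling may be included, since that coupling does not contribute in spherical symmetry [21]. They therefore apply also to the static dilaton-axion black holes of string-inspired gravity with both quadratic-curvature couplings.

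The restriction to this class of theories cannot simply be dropped. The extended GB theory [22], which is the remaining example of [7], contains derivative interactions of the scalar. It has an extremal limit, and so it violates (3.6). A phantom scalar also violates the bound in the numerical solutions of [12]. We have not treated rotation or a scalar potential. It would be interesting to find the analogue of (3.6) at fixed angular momentum, and to determine which derivative interactions admit a remnant that is both thermally and dynamically stable.
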